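\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fc}{{\mathfrak c}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
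\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\MC}{MC}

\title[Periodic de Rham bundles over affine curves]{Periodic de Rham bundles over affine curves and the nilpotency conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the periodic de Rham bundles of Krishnamoorthy and Sheng over smooth affine complex curves. Periodicity is equivalent to a homogeneity condition on the $p$-curvatures, and it does not depend on the Hodge filtration. It follows that the periodic de Rham conjecture and the extension conjecture fail in every rank at least two over every hyperbolic affine curve. We then prove that the periodic de Rham conjecture, once the filtration is removed from its conclusion, is equivalent to the Bombieri--Dwork conjecture for globally nilpotent connections.
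\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can one tell from its reductions modulo primes whether a linear differential equation comes from geometry? Katz \cite{Ka70} found a necessary condition, the nilpotence of almost all $p$-curvatures, and an old conjecture asserts that it is sufficient. Krishnamoorthy and Sheng \cite{KS} found a finer necessary condition, the periodicity of the de Rham--Higgs flow, and conjectured that it characterizes motivic objects. In this article we determine what their condition means over an affine curve. This disproves their conjecture as stated, and it allows us to show that the natural correction is equivalent to the old conjecture.

We first recall the setting. A \emph{de Rham bundle} over a smooth curve $U$ is a triple $(V,\nabla,Fil)$. Here $\nabla$ is a connection on the vector bundle $V$, and $V=Fil^0\supset Fil^1\supset\cdots$ is a \emph{Hodge filtration}, that is, a finite filtration by subbundles with $\nabla Fil^i\subset Fil^{i-1}\otimes\Omega_U$. Its associated graded $\Gr V$ is a graded Higgs bundle. In characteristic $p$, a $W_2$-lifting of $U$ determines the inverse Cartier transform $C^{-1}$ of Ogus--Vologodsky \cite{OV}, which turns nilpotent Higgs bundles into connections. Following \cite{LSZ19} and \cite[\S4]{KS}, a de Rham bundle $V$ is \emph{$f$-periodic} if there are de Rham bundles $V_0=V,V_1,\dots,V_{f-1}$, each with $Fil^p=0$, and isomorphisms of connections
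$$
V_{i+1}\cong C^{-1}\Gr V_i,\qquad i\in\Z/f.
$$

Objects over $\C$ can be spread out over $S=\Spec A$, where $A\subset\C$ is a finitely generated ring, smooth over $\Z$. We say that a property holds for \emph{almost all $s$} if, for some spreading-out, it holds at all geometric points $s$ of positive characteristic in a dense open subset of $S$. Such a statement remains true when $A$ is enlarged.

\begin{definition}[{\cite[Definitions 1.1, 1.2]{KS}}]
A de Rham bundle over a smooth complex curve is \emph{periodic} if there is an integer $f$ such that, for almost all $s$ and all $W_2$-liftings of $s$, its reduction at $s$ is periodic of period at most $f$. It is \emph{motivic} if it is generically isomorphic to a subconnection of the Gau{\ss}--Manin connection of a smooth projective family, with the filtration induced by the Hodge filtration.
\end{definition}

We say that a connection is \emph{of geometric origin} if it underlies a motivic de Rham bundle. The main theorem of \cite{KS} is that motivic de Rham bundles are periodic. Two conjectures accompany it.

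\begin{conjecture}[{\cite[Conjectures 1.4, 4.11]{KS}}]\label{KS conjecture}
Let $V$ be an irreducible periodic de Rham bundle over a smooth complex curve $U$.
\begin{itemize}
\item[(a)] (Periodic de Rham conjecture) $V$ is motivic.
\item[(b)] (Extension conjecture) The canonical parabolic extension of $V$ to the compactification of $U$ is periodic.
\end{itemize}
\end{conjecture}

The key notion of this article is the following.

\begin{definition}
Let $E$ be a vector bundle and $\Lambda$ a line bundle. A linear map $\theta\colon E\to E\otimes\Lambda$ is \emph{homogeneous} if there is a decomposition $E=\bigoplus_{i\in\Z}E^i$ with $\theta(E^i)\subset E^{i-1}\otimes\Lambda$.
\end{definition}

We apply it to Higgs fields and to the $p$-curvature $\psi\colon V\to V\otimes F^*\Omega_U$ of a connection. A homogeneous map is nilpotent. Our first result is the \emph{classification theorem}.

\begin{theorem}\label{classification}
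Let $(V,\nabla,Fil)$ be a de Rham bundle over a smooth affine complex curve. The following are equivalent:
\begin{itemize}
\item[(i)] $(V,\nabla,Fil)$ is periodic;
\item[(ii)] the $p$-curvature of $(V,\nabla)_s$ is homogeneous for almost all $s$.
\end{itemize}
If they hold, then $\det(V,\nabla)$ has finite order $m$, and every multiple $f\geq3$ of $\phi(m)$ is a period, where $\phi$ is Euler's function.
\end{theorem}

Condition (ii) does not involve $Fil$. Thus \emph{every} Hodge filtration on a connection of geometric origin is periodic. In rank two, (ii) says precisely that $(V,\nabla)$ is \emph{globally nilpotent}, meaning that its $p$-curvature is nilpotent for almost all $s$. In higher rank it is a stronger condition (Example \ref{nonperiodic example}).

\begin{corollary}\label{counterexamples}
Let $U$ be a smooth affine complex curve other than $\A^1$ and $\G_m$. Then both parts of Conjecture \ref{KS conjecture} fail over $U$ in every rank $r\geq2$.
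\end{corollary}

The two excluded curves carry no irreducible periodic objects of rank greater than one. Conjecture \ref{KS conjecture}(a) fails even in period one (Example \ref{Legendre}).

In these counterexamples the connection is of geometric origin and only the filtration is wrong. For the question we started with, what matters is whether periodicity forces the \emph{connection} to be of geometric origin. This would follow from the next conjecture, a form of the Bombieri--Dwork conjecture.

\begin{conjecture}[Nilpotency conjecture; {\cite[Ch.~V, Appendix]{An89}, \cite[Conjecture 1.8]{KS}}]\label{nilpotency}
An irreducible globally nilpotent connection over a smooth complex curve is of geometric origin.
\end{conjecture}

Our second result is the reverse implication.

\begin{theorem}\label{equivalence}
The following statements are equivalent:
\begin{itemize}
\item[(i)] the nilpotency conjecture holds;
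\item[(ii)] over every smooth complex curve, the connection underlying an irreducible periodic de Rham bundle is of geometric origin;
\item[(iii)] statement {\rm(ii)} holds over open subsets of $\A^1$.
\end{itemize}
\end{theorem}

We do not prove any of these three statements. Nor do we decide the weak periodic de Rham conjecture of \cite[\S6]{KS}, which assumes periodicity over the complete curve.

Let us describe the proofs. Over an affine curve, a step of the flow that uses the trivial filtration forgets everything except the rank and the determinant. The difficulty in Theorem \ref{classification} is to return to the initial term. We do this by showing that, in large characteristic, every graded Higgs bundle is the associated graded of a de Rham bundle with zero $p$-curvature. For Theorem \ref{equivalence}, the obstacle is that the Jordan type of the $p$-curvature may degenerate at points which move with $p$, so that shrinking the curve does not help. We remove all these points by applying finitely many invertible integral transforms, chosen in characteristic zero.

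Several ingredients come from earlier work. Opers with zero $p$-curvature were studied by Mochizuki \cite{Mo}, Joshi--Pauly \cite{JP} and Wakabayashi \cite{Wa}, and we use the description by Quot schemes given in \cite{JP}. The idea of making Schubert intersections proper by means of the Pl\"ucker formula is due to Eisenbud--Harris \cite{EH}; see Osserman \cite{Os} for pencils in characteristic $p$. Our transforms are built from Katz's middle convolution \cite{Ka96}, whose effect on the nilpotence of $p$-curvature was studied by Dettweiler--Reiter \cite{DR}.

The sections are arranged as follows.
\begin{itemize}
\item In Section \ref{section:homogeneous}, we compare homogeneity of the $p$-curvature with that of the Cartier transform.
\item In Section \ref{section:dormant}, we realize graded Higgs bundles by de Rham bundles with zero $p$-curvature.
\item In Section \ref{section:classification}, we prove Theorem \ref{classification}.
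\item In Section \ref{section:conjecture}, we prove Corollary \ref{counterexamples}.
\item In Section \ref{section:nilpotency}, we prove Theorem \ref{equivalence}.
\end{itemize}

{\bf Notations.}
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>2$, and $F$ is the absolute Frobenius.
\item $U$ is a connected smooth affine curve over $k$ or $\C$.
\item $X$ is the smooth compactification of $U$, and $g$ is its genus.
\item A subbundle is a subsheaf with locally free quotient.
\item A connection in characteristic $p$ is \emph{dormant} if its $p$-curvature is zero.
\end{itemize}
We use freely that over $U$ every subbundle has a complement, every vector bundle is a sum of line bundles, and a vector bundle is determined by its rank and determinant.

\section{Homogeneous $p$-curvature}\label{section:homogeneous}

Let $U=\Spec R$ be defined over $k$, and fix a $W_2(k)$-lifting. As $U$ is affine, $F$ has a lifting $\tilde F$. Put $\zeta=d\tilde F/p\colon F^*\Omega_U\to\Omega_U$. We need the following form of nonabelian Hodge theory.

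\begin{theorem}[{\cite[Theorem 2.8]{OV}, \cite[\S2]{LSZ15}}]\label{OV}
The functor
$$
C^{-1}(E,\theta)=(F^*E,\ \nabla^{can}+\zeta(F^*\theta))
$$
is an equivalence from nilpotent Higgs bundles of rank less than $p$ to connections of rank less than $p$ with nilpotent $p$-curvature. The $p$-curvature of $C^{-1}(E,\theta)$ is $F^*\theta$ up to sign.
\end{theorem}

The conventions of the two references differ by $\theta\mapsto-\theta$, which does not change the isomorphism class of a graded Higgs bundle. The case $\theta=0$ is Cartier descent. We write $C$ for a quasi-inverse.

\begin{lemma}\label{sufficient}
A nilpotent map $\theta\colon E\to E\otimes\Lambda$ over $U$ is homogeneous if $\theta^2=0$, or if every power $\theta^j$ has constant rank on $U$.
\end{lemma}
\begin{proof}
Put $K_j=\ker\theta^j$. In the first case, take $E^0=K_1$ and let $E^1$ be a complement. In the second case, $\theta$ identifies $K_{j+1}/K_j$ with a subbundle of $(K_j/K_{j-1})\otimes\Lambda$. By descending induction on $j$, we can choose a complement $E^{j-1}$ of $K_{j-1}$ in $K_j$ such that $\theta(E^j)\subset E^{j-1}\otimes\Lambda$.
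\end{proof}

\begin{lemma}\label{descent}
Let $(E,\theta)$ be a nilpotent Higgs bundle of rank less than $p$ over $U$. Then $\theta$ is homogeneous if and only if $F^*\theta$ is homogeneous.
\end{lemma}
\begin{proof}
Only the if-direction needs proof. Put
$$
\sA=\{a\in\End E:\theta a=a\theta\},\qquad \sH=\{h\in\End E:\theta h=(h+1)\theta\}.
$$
The set $\sH$ is stable under $h\mapsto h^p$. It suffices to find $h\in\sH$ whose eigenvalues on the generic fiber lie in $\F_p$. Indeed, its generalized eigenspaces then form a $\Z/p$-grading of $E$ for which $\theta$ has degree $-1$. One of the pieces is zero, so this grading lifts to a $\Z$-grading with the same property.

Let $h'$ be the endomorphism of $F^*E$ which is multiplication by $i$ in degree $i$. It satisfies $h'^p=h'$, as well as the pullback of the linear equation defining $\sH$. Since $F$ is faithfully flat, $\sH$ contains some element $h_0$. Moreover $\sH=h_0+\sA$ and $h'\in F^*h_0+F^*\sA$.

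Let $N_j\subset E$ be the subbundle with generic fiber $\ker\theta\cap\im\theta^j$. Put $P_j=N_j/N_{j+1}$ and $\sB=\prod_j\End P_j$. Elements of $\sA$ and $\sH$ preserve each $N_j$, and we denote their images in $\sB$ by a bar. By the Jordan normal form, $\sA\to\sB$ is generically surjective. Hence $\bar\sA\supset\fc\sB$ for some nonzero ideal $\fc\subset R$.

Let $x$ be a point of the support of $R/\fc$. As $k$ is perfect, there is $h_1\in\sH$ such that $F^*h_1$ and $h'$ agree on the fiber at $x$. Then $h_1^p-h_1$ vanishes at $x$. For $e$ large, $h_x=h_1^{p^e}\in\sH$ therefore satisfies
$$
h_x^p-h_x=(h_1^p-h_1)^{p^e}\equiv0\pmod{\fc R_x}.
$$
Thus $\bar h_x$ is diagonalizable on $P_j\otimes R_x/\fc R_x$, with eigenvalues in $\F_p$. Their multiplicities are those of $h'$ on $F^*P_j$, and so do not depend on $x$.

Write each $P_j$ as a sum of line bundles, and take a diagonal element $b\in\sB$ with these eigenvalues and multiplicities. Modulo $\fc R_x$, the elements $b$ and $\bar h_x$ are conjugate. The conjugating matrices can be taken of determinant one, after multiplying them by diagonal matrices. The groups $\mathrm{SL}(P_j/\fc P_j)$ are generated by elementary matrices, which lift to automorphisms of $P_j$. After conjugating $b$, we may therefore assume $b\equiv\bar h_x\pmod{\fc R_x}$ for all such $x$.

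Now $b-\bar h_0$ lies in $\bar\sA$, because it does so locally. Hence $b=\bar h$ for some $h\in\sH$, and the eigenvalues of $h$ on $\ker\theta$ lie in $\F_p$. Generically, $\theta^j$ embeds $\ker\theta^{j+1}/\ker\theta^j$ into $\ker\theta$ and lowers eigenvalues by $j$. So all eigenvalues of $h$ lie in $\F_p$.
\end{proof}

\begin{definition}
The \emph{defect} of a nilpotent Higgs bundle $(E,\theta)$ over $U$ is the maximum, over all $j$, of the length of the torsion subsheaf of $\coker\theta^j$.
\end{definition}

The defect bounds the number of points at which a given power of $\theta$ drops rank.

\begin{lemma}\label{bounded defect}
Let $V$ be a globally nilpotent connection over a smooth affine complex curve. There is a constant $\delta$ such that $C(V_s)$ has defect at most $\delta$ for almost all $s$.
\end{lemma}
\begin{proof}
Extend $V$ to a bundle $\bar V$ over $X$. Choose an effective divisor $D$ with support $X-U$ such that $\nabla\bar V\subset\bar V\otimes\Omega_X(D)$, and spread out. The $p$-curvature at $s$ extends to a map $\psi\colon\bar V_s\to\bar V_s\otimes\Omega_{X_s}(D)^{\otimes p}$.

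Let $j<\rank V$, and let $\rho$ be the generic rank of $\psi^j$. The torsion of $\coker\psi^j$ over $U_s$ has length equal to the number of zeros of $\wedge^\rho\psi^j$ in $U_s$, counted with multiplicity. This is at most $pj\rho\deg\Omega_X(D)+c$, where $c$ bounds the degrees of line subbundles of $\mathcal End(\wedge^\rho\bar V_s)$. We can take $c$ independent of $s$, by embedding this bundle over $S$ as a subbundle of a sum of line bundles. Since $\psi=\pm F^*\theta$ and $F^*$ multiplies lengths by $p$, the lemma follows.
\end{proof}

\section{Dormant de Rham bundles}\label{section:dormant}

We work over $k$. The aim of this section is the following realization theorem.

\begin{theorem}\label{realization}
Let $(E=\bigoplus_{i\geq0}E^i,\theta)$ be a graded Higgs bundle over $U$ of rank $r$ and defect at most $\delta$. If $p>r^2g+r\delta+r$, then there is a dormant de Rham bundle $H$ over $U$ with $\Gr H\cong(E,\theta)$ as graded Higgs bundles.
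\end{theorem}

We begin with Wronskians. Let $\pi\colon X\to X'$ be the relative Frobenius, $L$ a line bundle over $X$, and $W\subset\pi_*L$ a subsheaf of rank $n$ and degree zero. After trivializing $L$, a local basis of $W$ is a vector of functions $w=(w_0,\dots,w_{n-1})$. They are linearly independent over $k(X)^p$, the field of constants of $k(X)$. Hence their Wronskian is nonzero. These local Wronskians define a section of $L^{n}\otimes\Omega_X^{n(n-1)/2}\otimes\pi^*\det W^{-1}$, a line bundle of degree
$$
z=n\deg L+n(n-1)(g-1).
$$

Assume $z<p$, and let $t$ be a local coordinate at $x\in X$. No member of a local basis of $W$ is divisible by $t^p$, for otherwise the Wronskian would be. So $W$ is a subbundle of $\pi_*L$, and we can choose the basis so that
$$
w_i=t^{a_i}+\text{higher terms},\qquad 0\leq a_0<\dots<a_{n-1}<p.
$$
The \emph{ramification} $\lambda(W,x)$ is the partition with parts $a_i-i$. The Vandermonde determinant of $a_0,\dots,a_j$ is nonzero in $k$, and therefore
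\begin{equation}\label{order}
\mathrm{ord}_x\,(w\wedge w'\wedge\dots\wedge w^{(j)})=\sum_{i\leq j}(a_i-i).
\end{equation}
The case $j=n-1$ gives the Pl\"ucker formula
\begin{equation}\label{Plucker}
\sum_{x\in X}|\lambda(W,x)|=z.
\end{equation}

We show that the ramification can be prescribed away from one point.

\begin{proposition}\label{prescribed}
Let $x_1,\dots,x_m,\infty$ be distinct points of $X$. Let $\lambda^1,\dots,\lambda^m$ be partitions with at most $n$ parts, and let $e$ be the sum of their largest parts. Assume $p>n^2g+ne+n$. Then there exist $L$ and $W$ as above, with $z<p$, such that $\lambda(W,x_i)=\lambda^i$ for all $i$ and $\lambda(W,x)=0$ for $x\notin\{x_1,\dots,x_m,\infty\}$.
\end{proposition}
\begin{proof}
We divide the proof into three steps.

{\itshape Step 1. A family of subbundles.} Take $L_0$ of degree $g+n-1$, and put $L=L_0(e\infty)$. Then $z=n^2g+ne<p-n$. Choose $n$ linearly independent sections of $L_0$. As $\deg L_0<p$, they remain independent in each $L_0/L_0(-px)$. So they span a trivial subsheaf $W_0\subset\pi_*L$ of rank $n$. The partition $\lambda(W_0,\infty)$ contains the rectangle $(e^n)$.

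Consider the Quot scheme of subsheaves of $\pi_*L$ of rank $n$ and degree zero. We have $\deg\pi_*L=\deg L+(p-1)(g-1)$. By the standard estimate \cite[\S2.2]{HL}, the dimension of the Quot scheme at $W_0$ is at least
$$
\chi(W_0^\vee\otimes(\pi_*L/W_0))=n\deg\pi_*L+n(p-n)(1-g)=z.
$$
Choose an irreducible closed subvariety $Q$ of dimension exactly $z$ through $W_0$, and let $\sW$ be the universal subbundle over $X'\times Q$. For $y\in X$, its restriction $\sW_y$ to $\{\pi(y)\}\times Q$ defines a morphism $\mathrm{ev}_y$ from $Q$ to the Grassmannian of $n$-planes in $L/L(-py)$. The condition $\lambda(W,y)\supset\mu$ is the inverse image of a Schubert variety of codimension $|\mu|$. The class of that variety pulls back to the Schur class $s_\mu(\sW_y^\vee)$.

{\itshape Step 2. Positivity.} For partitions $\mu^1,\dots,\mu^l$ with at most $n$ parts and of total size $z$, put
$$
\langle\mu^1,\dots,\mu^l\rangle=\int_Q\ \prod_is_{\mu^i}(\sW_{y_i}^\vee).
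$$
This number is independent of the points $y_i$, because $X$ is connected. Take the $y_i$ distinct. We claim that the closed set
$$
Z=\{W\in Q:\lambda(W,y_i)\supset\mu^i\text{ for all }i\}
$$
is finite. Let $B\subset Z$ be an irreducible complete curve, and let $y$ be different from all $y_i$. By \eqref{Plucker}, no $W\in B$ is ramified at $y$. The value of the Wronskian at $y$ thus trivializes $\det\sW_y^\vee$ over $B$. This line bundle is the pullback of an ample one under $\mathrm{ev}_y$, so $\mathrm{ev}_y$ is constant on $B$. As this holds for all but finitely many $y$, all the subbundles $W\in B$ coincide. This contradiction proves the claim.

The intersection is therefore proper. Since Grassmannians are smooth, each of its points has positive multiplicity \cite[Proposition 7.1(a), \S8.1]{Fu}. Hence $\langle\mu^1,\dots,\mu^l\rangle\geq0$, with strict inequality if and only if $Z$ is nonempty.

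{\itshape Step 3. Moving the ramification.} By the Littlewood--Richardson rule,
$$
\langle\mu^1,\dots,\mu^l\rangle=\sum_\nu c^\nu_{\mu^1\cdots\mu^l}\langle\nu\rangle,
$$
where $\nu$ runs over partitions of $z$ with at most $n$ parts. All terms are nonnegative. Apply this to the ramification partitions of $W_0$, for which the left side is positive. We find $\nu\supset(e^n)$ with $\langle\nu\rangle>0$.

Let $\lambda=\lambda^1+\dots+\lambda^m$ be the sum taken part by part, so that $c^\lambda_{\lambda^1\cdots\lambda^m}=1$. Since $\lambda\subset(e^n)\subset\nu$, there is $\mu\subset\nu$ with $c^\nu_{\lambda\mu}>0$. It follows that $\langle\lambda^1,\dots,\lambda^m,\mu\rangle>0$. By Step 2, some $W\in Q$ satisfies $\lambda(W,x_i)\supset\lambda^i$ and $\lambda(W,\infty)\supset\mu$. By \eqref{Plucker}, these inclusions are equalities and there is no other ramification.
\end{proof}

A \emph{chain} is a graded Higgs bundle $E^b\oplus\dots\oplus E^{b-n+1}$ whose pieces are line bundles and whose maps $E^{b-j+1}\to E^{b-j}\otimes\Omega_U$ are nonzero for $1\leq j<n$. Let $Z_j$ be the zero divisor of the $j$-th map. Up to isomorphism, a chain is determined by $b$, the line bundle $E^b$ and the divisors $Z_j$.

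\begin{lemma}\label{chains}
Let $E$ be a chain over $U$ in nonnegative degrees. Put $e=\sum_j\deg Z_j$, and assume $p>n^2g+ne+n$. Then $E\cong\Gr H$ for a dormant de Rham bundle $H$ which satisfies the equality of sheaves
\begin{equation}\label{generation}
H\otimes\Omega_U=Fil^b\otimes\Omega_U+\nabla H.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\infty\in X-U$. By Proposition \ref{prescribed}, there is $W\subset\pi_*L$ such that at every $x\in U$ we have $a_0=0$ and $a_j-a_{j-1}-1=\mathrm{mult}_xZ_j$. Let $H=\pi^*W^\vee|_U$, with its canonical connection. The dual of $\pi^*W\to L$ embeds $L^{-1}|_U$ as a subbundle of $H$. In a horizontal frame, this subbundle is spanned by the vector $w$.

Let $Fil^{b-j}$ be the saturation of the span of $w,w',\dots,w^{(j)}$. This defines a Hodge filtration. By \eqref{order}, the class of $w^{(j)}$ in $\Gr^{b-j}H$ vanishes to order $a_j-j$ at $x$. The Higgs field sends the class of $w^{(j-1)}$ to that of $w^{(j)}dt$, so it vanishes to order $a_j-a_{j-1}-1$. Thus $\Gr H$ is a chain with divisors $Z_j$.

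The group $\Pic U$ is a quotient of $\Pic^0X$, and hence is divisible. So we can write $E^b\otimes L|_U\cong F^*M$. Replacing $H$ by $H\otimes(F^*M,\nabla^{can})$, we obtain $\Gr H\cong E$. The local description of $H$ is unchanged.

Both sides of \eqref{generation} are coherent $\sO_U^p$-modules, so we may use Nakayama's lemma. Taking the coefficient of $t^{p-1}dt$ identifies the fiber of $\coker\nabla$ at $x$ with $k^n$. The images of the $n$ forms $t^{p-1-a_j}w\,dt$ make up a triangular matrix with ones on the diagonal. They therefore span this fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
We use induction on $r$, and omit the twists by powers of $\Omega_U$ when iterating $\theta$.

{\itshape Step 1. A chain inside $E$.} Let $b$ be the largest degree with $E^b\neq0$. Let $n\geq1$ be the least integer such that $\theta^n$ is not injective on $E^b$, and choose a line subbundle $\ell\subset E^b$ killed by $\theta^n$. The saturations of $\ell,\theta\ell,\dots,\theta^{n-1}\ell$ form a chain $E'\subset E$. The quotient $E''=E/E'$ is a graded Higgs bundle.

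Since $\theta^{n-1}$ is injective on $E^b$ and $\ell$ is saturated, $E'^{\,b-n+1}/\theta^{n-1}\ell$ injects into $\coker\theta^{n-1}$. The length of the former sheaf is $\sum\deg Z_j$, which is therefore at most $\delta$.

The defect of $E''$ is also at most $\delta$. To see this, consider the degree $i$ part of the exact sequence
$$
\coker(\theta^j|E')\to\coker(\theta^j|E)\to\coker(\theta^j|E'')\to0.
$$
If $i+j>b$, the last term is $E''^{\,i}$, which has no torsion. If $i+j\leq b$, the first term is torsion, so the torsion of the middle term maps onto that of the last.

By Lemma \ref{chains} and induction, there are dormant de Rham bundles $H'$ and $H''$ with $\Gr H'\cong E'$ and $\Gr H''\cong E''$, where $H'$ satisfies \eqref{generation}.

{\itshape Step 2. Lifting the extension.} Split $E=E'\oplus E''$ as a graded bundle. The off-diagonal part of $\theta$ is a map $E''\to E'\otimes\Omega_U$ of degree $-1$. Lift it to a linear map $\beta\colon H''\to H'\otimes\Omega_U$ which lowers the filtration by at most one. For any linear map $\gamma\colon H''\to Fil^bH'\otimes\Omega_U$, consider
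$$
H=H'\oplus H'',\qquad\nabla_\gamma=\begin{pmatrix}\nabla'&\beta+\gamma\\0&\nabla''\end{pmatrix},
$$
with the direct sum filtration. Since $Fil^{b+1}H''=0$, the map $\gamma$ preserves filtrations. Hence $\Gr(H,\nabla_\gamma)\cong(E,\theta)$ for every $\gamma$.

The connection $H''$ is Zariski locally trivial. So \eqref{generation} and the affineness of $U$ give
$$
\Hom(H'',H'\otimes\Omega_U)=\Hom(H'',Fil^bH'\otimes\Omega_U)+\nabla\Hom(H'',H').
$$
We can therefore choose $\gamma$ such that $\beta+\gamma=\nabla'u-u\nabla''$ for some linear map $u\colon H''\to H'$. Then $\nabla_\gamma$ is isomorphic to $\nabla'\oplus\nabla''$, and so is dormant. The theorem is proved.
\end{proof}

\section{Classification theorem}\label{section:classification}

We first prove a precise statement in characteristic $p$.

\begin{theorem}\label{char p}
Let $(V,\nabla,Fil)$ be a de Rham bundle of rank $r$ over $U/k$, with $Fil^p=0$ and with nilpotent $p$-curvature $\psi$. Assume that $p>r^2g+r\delta+r$ and that $C(V,\nabla)$ has defect at most $\delta$. Let $f\geq3$. Then $(V,\nabla,Fil)$ is $f$-periodic if and only if $\psi$ is homogeneous and the connection $\det(V,\nabla)^{\otimes(p^f-1)}$ is trivial.
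\end{theorem}
\begin{proof}
Write $(V,\nabla)\cong C^{-1}(E,\theta)$. Since $\theta$ has trace zero, $\det(V,\nabla)\cong(F^*\det E,\nabla^{can})$. By Cartier descent, the condition on the determinant is equivalent to
\begin{equation}\label{det}
(\det E)^{p^f}\cong\det E.
\end{equation}
In any flow starting from $V_0=V$, we have $\det V_i\cong(\det E)^{p^{i+1}}$. If the flow is $f$-periodic, then $(E,\theta)\cong\Gr V_{f-1}$ by Theorem \ref{OV}. This gives both \eqref{det} and the homogeneity of $\psi$.

Conversely, assume the two conditions. By Lemma \ref{descent}, $(E,\theta)$ has a grading. Renumbering its nonzero pieces consecutively, we may assume that they lie in degrees $0,\dots,r-1$. Theorem \ref{realization} gives a vector bundle $W$ over $U$ and a Hodge filtration on $H=(F^*W,\nabla^{can})$ with $\Gr H\cong(E,\theta)$.

Now $(\det W)^p\cong\det E$. By \eqref{det}, $\det W$ differs from $(\det E)^{p^{f-1}}$ by a $p$-torsion line bundle. Twisting $W$ by a $p$-torsion line bundle does not change $\Gr H$, and $r$ is prime to $p$. So we may assume
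$$
\det W\cong(\det E)^{p^{f-1}}.
$$
Start the flow with the given $V_0=(V,\nabla,Fil)$, and give $V_1,\dots,V_{f-2}$ the trivial filtration. The bundles $V_{f-2}$ and $W$ have the same rank and determinant. Hence $\Gr V_{f-2}\cong(W,0)$, and $V_{f-1}\cong H$ as connections. Give $V_{f-1}$ the filtration of $H$. Then
$$
C^{-1}\Gr V_{f-1}\cong C^{-1}(E,\theta)\cong(V,\nabla),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
A periodic reduction is the inverse Cartier transform of a graded Higgs bundle. So (i) implies (ii).

Assume (ii). Then $V$ is globally nilpotent, and $\det(V,\nabla)$ has zero $p$-curvature for almost all $s$. By the rank one case of the Grothendieck--Katz conjecture, proved by Chudnovsky--Chudnovsky and Andr\'e \cite{CC,An04}, $\det(V,\nabla)$ has finite order $m$. Let $f\geq3$ be a multiple of $\phi(m)$, and let $\delta$ be as in Lemma \ref{bounded defect}. After inverting finitely many primes, every residue characteristic $p$ satisfies
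$$
p>r^2g+r\delta+r,\qquad Fil^p=0,\qquad m\mid p^f-1,
$$
where $r=\rank V$. By Theorem \ref{char p}, almost all reductions are $f$-periodic with respect to every $W_2$-lifting.
\end{proof}

By Lemma \ref{sufficient}, we obtain the following special cases.

\begin{corollary}\label{special cases}
Let $V$ be a globally nilpotent connection over a smooth affine complex curve $U$. Suppose that $V$ has rank two, or that for almost all $s$ every power of its $p$-curvature has constant rank on $U_s$. Then $V$ is periodic with any Hodge filtration.
\end{corollary}

Global nilpotence alone does not imply periodicity.

\begin{example}\label{nonperiodic example}
Let $N$ be the upper triangular nilpotent Jordan block of size three. Over $\P^1-\{0,1,\infty\}$, consider
$$
\nabla=d+N\,d\log(x(1-x))+N^2\,d\log x.
$$
For odd $p$ we have $\psi(\partial_x)=-(aN+bN^2)$, where $a=\big(\frac{1-2x}{x(1-x)}\big)^p$ and $b=x^{-p}$. A grading would give a matrix $h$ of regular functions with $\psi h-h\psi=\psi$. Such an $h$ preserves the kernels of the powers of $\psi$, so it is upper triangular. The entries $(1,2)$ and $(2,3)$ of the equation give $h_{33}-h_{11}=2$. The entry $(1,3)$ then reads $a(h_{23}-h_{12})+b=0$, which is impossible at $x=1/2$. So no Hodge filtration makes this reducible connection periodic.
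\end{example}

\section{Periodic de Rham conjecture}\label{section:conjecture}

We now deduce the failure of Conjecture \ref{KS conjecture}. Let $\bar V$ be the canonical parabolic extension of a de Rham bundle $V$ with regular singularities and rational residues \cite[\S3]{KS}. It has parabolic degree zero. We use the fact that the parabolic Higgs bundle $\Gr\bar V$ is semistable in each of two cases: when $\bar V$ is periodic \cite[Corollary 4.9]{KS}, and when $V$ is motivic \cite[Proposition 5.3, Lemma 5.4]{KS}.

\begin{proof}[Proof of Corollary \ref{counterexamples}]
The group $\pi_1(U)$ is free of rank at least two, so it maps onto the symmetric group $S_{r+1}$. The standard representation gives an irreducible connection $V$ of rank $r$ which is trivialized by a finite \'etale cover. Almost all of its $p$-curvatures vanish. By Theorem \ref{classification}, every Hodge filtration on $V$ is periodic.

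A bundle of rank at least two over $X$ has line subbundles of arbitrarily negative degree. Choose a line subbundle $\ell\subset\bar V$ of negative parabolic degree, and put
$$
Fil^0=V,\qquad Fil^1=\ell|_U,\qquad Fil^2=0.
$$
Griffiths transversality is automatic. The piece $\Gr^0\bar V=\bar V/\ell$ is a Higgs subbundle of positive parabolic degree, so $\Gr\bar V$ is not semistable. Hence $(V,\nabla,Fil)$ is not motivic, and its canonical parabolic extension is not periodic.
\end{proof}

The flows constructed in Section \ref{section:classification} may change the Hodge numbers along the way. Forbidding this does not save the conjecture.

\begin{example}\label{Legendre}
Let $V$ be the first Gau{\ss}--Manin connection of the Legendre family over $U=\P^1-\{0,1,\infty\}$. Its Hodge filtration $F_{hod}$ is spanned by a section $\omega$ such that $\omega,\omega'$ is a basis of $V$ and
$$
t(1-t)\omega''+(1-2t)\omega'-\tfrac14\omega=0.
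$$
Thus $\omega',\omega''$ is also a basis. Let $Fil^1=\sO_U\omega'$. Then $\Gr_{Fil}V\cong\Gr_{F_{hod}}V$, since each consists of two trivial line bundles joined by a nowhere vanishing Higgs field. The reductions of $(V,F_{hod})$ are one-periodic (see the beginning of \cite[\S5]{KS}). Hence so are those of $(V,Fil)$. But $Fil$ is not motivic. Indeed, by Deligne's theorem \cite[Proposition 1.13]{De87}, a motivic filtration on an irreducible connection is unique up to a shift of indices.
\end{example}

\section{Nilpotency conjecture}\label{section:nilpotency}

In this section we prove Theorem \ref{equivalence}. Globally nilpotent connections have regular singularities \cite[\S13]{Ka70}, so we pass freely between them and local systems. We also shrink curves without comment. Direct image under a finite \'etale map preserves both semisimplicity and global nilpotence.

We recall the middle convolution. Let $\alpha$ be a rational number which is not an integer, and let $K$ be a local system on an open subset of the affine line with coordinate $z$. Then $\MC_\alpha(K)$ is the local system whose fiber at a general point $t$ is
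$$
H^1\big(\P^1,\ j_*(K\otimes(z-t)^\alpha)\big),
$$
where $j$ is the inclusion of the open set on which the coefficients are defined. If $K$ is irreducible of rank at least two, then $\MC_\alpha(K)$ is irreducible and $\MC_{-\alpha}\MC_\alpha(K)\cong K$; see \cite[\S\S2.8, 2.9, 3.3]{Ka96} and \cite{DR}.

If $K$ is of geometric origin, so are the irreducible constituents of $\MC_\alpha(K)$. Indeed, by the Leray spectral sequence they occur in the cohomology of a family of smooth quasi-projective varieties. By resolution of singularities and the weight filtration, they then occur in the cohomology of a smooth projective family.

The main point of the section is the next proposition.

\begin{proposition}\label{smoothing}
Let $V$ be an irreducible globally nilpotent connection of rank $r\geq2$ over an open subset $U\subset\A^1$. There is an irreducible globally nilpotent connection $V'$ over a nonempty open subset $T\subset\A^1$ with the following properties.
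\begin{itemize}
\item[(i)] If $V'$ is of geometric origin, then so is $V$.
\item[(ii)] Let $\psi,\psi'$ be the $p$-curvatures of $V_s,V'_s$. For almost all $s$ and all $j\geq1$, if either $\psi^{j-1}$ or $\psi^j$ has constant rank on $U_s$, then $\psi'^{\,j}$ has constant rank on $T_s$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $x$ be the coordinate on $U$. Put
$$
\Sigma=\P^1-U,\qquad\omega=\Omega_{\P^1}(\Sigma),\qquad q=\prod_{a\in\Sigma-\{\infty\}}(x-a).
$$
Twisting by $q^{1/l}$ for a large prime $l$ affects neither geometric origin nor almost all $p$-curvatures. So we may assume that no local monodromy of $V$ at $\Sigma$ has eigenvalue one. Fix a logarithmic extension $\bar V$ over $\P^1$. In characteristic $p$, we identify $\psi$ with $\nabla_x^p$, where $\nabla_x=\nabla_{\partial/\partial x}$.

{\itshape Step 1. Uniform bounds.} For $1\leq j\leq r$, let $\bar I_j$ and $\bar B_j$ be the subbundles of $\bar V_s$ with generic fibers $\im\psi^j$ and $\im\psi+\ker\psi^{j-1}$. Their restrictions $I_j,B_j$ to $U_s$ are stable under $\nabla$, and $B_j$ is the inverse image of $I_j$ under $\psi^{j-1}$.

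The splitting type of $\bar V_s$ is the same for almost all $s$, and $\psi^j$ maps $\bar V_s$ to $\bar V_s(jp\Sigma)$. The image is a quotient of the former and a subsheaf of the latter, so its degree is $O(p)$ in absolute value. Hence $\ker\psi^j$, $\bar I_j$ and $\bar B_j$ have degree at least $-O(p)$, with constants independent of $s$. As they are subbundles of $\bar V_s$, their splitting types and those of their quotients are $O(p)$.

Combining this with Lemma \ref{bounded defect}, we find an integer $\kappa$ such that, for almost all $s$ and all $j\leq r$:
\begin{itemize}
\item $\bar B_j(\kappa p\infty)$ and $(\bar V_s/\bar I_j)^\vee(\kappa p\infty)$ are globally generated;
\item $\psi^j$ drops rank at no more than $\kappa$ points of $U_s$.
\end{itemize}
We choose $\kappa$ so that the same holds for the dual of $\bar V$. Fix a multiple $d$ of $6$ with
\begin{equation}\label{choice of d}
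d>6(\kappa+r|\Sigma|).
\end{equation}

{\itshape Step 2. The transform.} Choose a set $Y_0$ of $d$ points of $U(\C)$. For a function $c\colon Y_0\to\C^\times$ and $1\leq j\leq r$, consider the linear map
\begin{equation}\label{genericity}
(P,Q)\longmapsto\big(c(y)^jP(y)+Q(y)\big)_y
\end{equation}
on pairs of polynomials of degree less than $d/2$. It is bijective when $c(y)^j=y^{d/2}$, provided we take $0\notin Y_0$. So for general $c$ it is bijective for every $j\leq r$. Fix such a $c$.

Let $G_0=\prod_{y\in Y_0}(x-y)$. Let $G_1$ be the polynomial of degree less than $d$ with $G_1(y)=c(y)G_0'(y)$ on $Y_0$, and put $G=G_0-tG_1$. Over a neighborhood $T$ of $t=0$, the curve $Y=\{G=0\}$ lies in $U\times T$ and is finite \'etale over $T$. The function $dx/dt$ on $Y$ is a unit which extends $c$, and we denote it by $c$ again. After shrinking $T$, the maps \eqref{genericity} are bijective for every fiber $Y_t$. This is the invertibility of certain determinants, so it persists at \emph{all} points of $T_s$ for almost all $s$.

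Let $\sL$ be the line bundle $\sO(-\frac d3\infty)$ over $\P^1\times T$ with connection form $\frac13\,d\log G$. This connection has a logarithmic pole along $Y$ and no pole along $\infty\times T$. Put $\bar V^{+}=\bar V$ and $\bar V^-=\bar V^\vee$, and define
$$
H^\pm=R^1\mathrm{pr}_{T*}\Big(\bar V^\pm\otimes\sL^{\pm1}\otimes\Omega^\bullet_{\P^1\times T/T}\big(\log(\Sigma+Y)\big)\Big),
$$
with the Gau{\ss}--Manin connections. No residue has an integer eigenvalue. By Deligne's comparison theorem \cite{De70}, the logarithmic complex on each fiber computes both the ordinary and the compactly supported cohomology of $U-Y_t$. This cohomology is therefore concentrated in degree one, and it agrees with the cohomology of $j_*$. By Poincar\'e duality and the regularity theorem \cite{De70}, $H^+$ and $H^-$ are dual connections. We spread out so that this duality holds, and so that the fiberwise cohomology remains concentrated in degree one. The formation of $H^\pm$ then commutes with base change.

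Consider the map $z=G_0/G_1\colon\P^1\to\P^1$. Since $G=G_1\cdot(z-t)$, we have
$$
H^+\cong\MC_{1/3}\big(z_*(V\otimes G_1^{1/3})\big).
$$
Let $K$ be an irreducible summand of the semisimple local system $z_*(V\otimes G_1^{1/3})$. By adjunction, $V\otimes G_1^{1/3}$ is a constituent of $z^*K$. In particular $K$ has rank at least two. Put $V'=\MC_{1/3}(K)$, an irreducible direct summand of $H^+$. If $V'$ is of geometric origin, then so are $K\cong\MC_{-1/3}(V')$ and $V$. This proves (i).

Rank is lower semicontinuous, so constancy of rank passes to direct summands. It also passes to duals. It thus suffices, for each $s$, to prove nilpotence and (ii) for \emph{one} of $H^+_s$ and $H^-_s$.

{\itshape Step 3. The $p$-curvature of the transform.} Fix $s$ of large characteristic $p$, and drop it from the notation. Choose the sign for which $m=(p\pm1)/3$ is an integer. From now on, $\bar V$ and $H$ denote $\bar V^\pm$ and $H^\pm$ for this sign.

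Since $m\equiv\pm\frac13\pmod p$, multiplication by $G^m$ identifies $\sL^{\pm1}$ with $\sO(\frac{pd}3\infty-mY)$, equipped with the exterior derivative. Put $\tilde V=\bar V(\frac{pd}3\infty)$. The inclusion $\tilde V(-mY)\subset\tilde V(-Y)$ is a quasi-isomorphism on relative logarithmic de Rham complexes. Indeed, on the successive quotients the differential is multiplication by $1,\dots,m-1$, and these are nonzero modulo $p$.

The logarithmic de Rham complex of $\tilde V(-Y)$ is the kernel of the restriction map from the de Rham complex of $\tilde V$, logarithmic along $\Sigma$, to that of $V|_Y$. This holds for both the absolute and the relative complexes. So $H$ is the cohomology of $\tilde V$ relative to $Y$. Put
$$
\Gamma_0=H^0(\P^1,\tilde V),\qquad\Gamma_1=H^0(\P^1,\tilde V\otimes\omega),\qquad N=\ker(\nabla\colon\Gamma_0\to\Gamma_1).
$$
For large $p$, the bundles $\tilde V$ and $\tilde V\otimes\omega$ have no higher cohomology. Therefore $H$ is the cokernel of
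$$
\Gamma_0\otimes\sO_T\to(\Gamma_1\otimes\sO_T)\oplus\mathrm{pr}_{T*}(V|_Y),\qquad u\mapsto(\nabla u,u|_Y).
$$
This map is injective on every fiber, as there is no cohomology in degree zero. For $v\,dx\in\Gamma_1$, the Gau{\ss}--Manin connection is given by
$$
\nabla_t(v\,dx,\ w)=(0,\ \nabla_tw-c\,v|_Y).
$$
This is the formula for the pullback, along $Y\to U$, of the extension $V\oplus\sO e$ with $\nabla e=-v\,dx$. Since $p$-curvature commutes with pullback, $\Psi=\nabla_t^p$ is given by
$$
\Psi(v\,dx,\ w)=\big(0,\ c^p(\psi w-\nabla_x^{p-1}v|_Y)\big).
$$
In particular $\Psi^{r+1}=0$. For $1\leq j\leq r$, put
$$
M_j=\{\nabla_x^{jp-1}v:v\,dx\in\Gamma_1\}\subset\Gamma(U,V).
$$
The kernel of $V|_{Y_t}\to H|_t$ is $N|_{Y_t}\cong N$. Iterating the formula for $\Psi$, we obtain for every $t\in T(k)$
\begin{equation}\label{rank formula}
\rank\Psi^j|_t=\dim D_t-\dim N,\qquad D_t=\psi^j(V|_{Y_t})+c^{jp}M_j|_{Y_t}+N|_{Y_t}.
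\end{equation}

{\itshape Step 4. The space $D_t$ contains $I_j|_{Y_t}$.} This is clear if $\psi^j$ has constant rank. Suppose instead that $\psi^{j-1}$ has constant rank. Then $\psi^{j-1}V$ is a subbundle containing $I_j$, and so $\psi^{j-1}B_j=I_j$.

Let $Y'\subset Y_t$ be the set of points where $\psi^j$ drops rank. Then $|Y'|\leq\kappa$, and $D_t$ contains $I_j|_y$ for $y\in Y_t-Y'$. For $y\in Y'$ and $w\in H^0(\bar B_j(\kappa p\infty))$, put
$$
v=(x-y)^{-1}\prod_{y'\in Y'}(x-y')^p\cdot w.
$$
We have $v\,dx\in\Gamma_1$, because $2\kappa\leq d/3$. The element $\psi^{j-1}\nabla_x^{p-1}v$ of $M_j$ is a section of $I_j$. It vanishes on $Y'-\{y\}$, and at $y$ it is a nonzero multiple of $\psi^{j-1}w(y)$. These values span $I_j|_y$ as $w$ varies. So $D_t$ contains $I_j|_y$ for $y\in Y'$ as well.

{\itshape Step 5. The dimension of $D_t/(I_j|_{Y_t})$ is independent of $t$.} This quotient is the image of
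$$
M_j\oplus N\to(V/I_j)|_{Y_t},\qquad(\mu,n)\mapsto c^{jp}\mu+n.
$$
We claim that the kernel consists exactly of the pairs for which $\mu$ and $n$ are both sections of $I_j$.

Let $(\mu,n)$ be in the kernel, with $\mu=\nabla_x^{jp-1}v$. Both $\mu$ and $n$ are horizontal in $V/I_j$, since $\nabla_x\mu=\psi^jv$. Choose a polynomial $\gamma$ which equals $c^j$ on $Y_t$. Then $\gamma^p\mu+n$ is a horizontal section of $V/I_j$ vanishing on $Y_t$. Hence it vanishes there to order at least $p$.

Let $\lambda$ be a global section of $(\bar V/\bar I_j)^\vee(\kappa p\infty)$. The sections $\mu$ and $n$ have poles of order at most $jp$ at the finite points of $\Sigma$, and at most $pd/3$ at $\infty$. So $P=q^{jp}\lambda(\mu)$ and $Q=q^{jp}\lambda(n)$ are polynomials of degree at most
$$
p\,(d/3+\kappa+r|\Sigma|)<pd/2,
$$
by \eqref{choice of d}. Moreover $\gamma^pP+Q$ is divisible by $G(x,t)^p$. Write
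$$
P=\sum_{i=0}^{p-1}x^iP_i^p,\qquad Q=\sum_{i=0}^{p-1}x^iQ_i^p.
$$
Then $P_i$ and $Q_i$ have degree less than $d/2$, and $\gamma P_i+Q_i$ vanishes on $Y_t$. As \eqref{genericity} is injective, $P_i=Q_i=0$. The sections $\lambda$ generate their bundle, so $\mu$ and $n$ lie in $I_j$. The claim follows.

The kernel thus does not depend on $t$. By Step 4 and \eqref{rank formula}, $\Psi^j$ has constant rank. The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Periodic de Rham bundles are globally nilpotent, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and let $V$ be an irreducible globally nilpotent connection over a smooth complex curve. After shrinking the curve, choose a finite \'etale map to an open subset of $\A^1$. Let $V^{(0)}$ be an irreducible summand of the direct image of $V$, and let $r$ be its rank. Then $V^{(0)}$ is globally nilpotent, and $V$ is a constituent of its pullback. It suffices to show that $V^{(0)}$ is of geometric origin.

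Apply Proposition \ref{smoothing} repeatedly to obtain $V^{(1)},V^{(2)},\dots,V^{(r-1)}$. By part (i) of that proposition, it is enough to show that one term of the sequence is of geometric origin. If some term has rank one, we stop there: it has finite order by \cite{CC,An04}, and we are done.

Otherwise, let $\psi_i$ be the $p$-curvature of $V^{(i)}_s$. For almost all $s$, the map $\psi_0^j$ has constant rank for $j=0$ and for $j\geq r$, being the identity or zero. By part (ii) of the proposition and induction, $\psi_i^j$ has constant rank for $j\leq i$ and for $j\geq r$. Thus every power of $\psi_{r-1}$ has constant rank. By Corollary \ref{special cases}, $V^{(r-1)}$ with the trivial filtration is an irreducible periodic de Rham bundle over an open subset of $\A^1$. By (iii), its connection is of geometric origin. This completes the proof.
\end{proof}

\end{document}
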